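\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lloc}{\mathcal L^1_{\mathrm{loc}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
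\newcommand{\dV}{\mathrm{dV}}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\uan}{u_{\mathrm{an}}}

\begin{document}

\title[Random zeros outside the support of the symbol]{Zeros of random $\mathcal L^2$-holomorphic sections outside the support of the symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drewitz, Liu and Marinescu attached a Gaussian $\cL^2$-holomorphic section to the Berezin--Toeplitz operator of a symbol $f$. They proved that its zeros equidistribute on the support of $f$ and asked what happens outside. We show that the answer is governed by real analyticity. For almost every smooth metric on the line bundle, and every $f\ge0$, the zeros equidistribute on the whole manifold. For an analytic metric and almost every symbol, they follow a different law, given by Calabi's diastasis to the support. It holds near the support in general, and globally on complex space forms. Analytic symbols obey a third law. Across the boundary of the support, the normal density of the zeros is multiplied by $1$, $1/2$ and $1/3$ in the three cases. For indicator functions on a Riemann surface, the third law holds exactly where the boundary is analytic. For a Baire generic perturbation of an analytic symbol there is no limit at all.
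\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a connected Hermitian manifold $(X,J,\Theta)$ of complex dimension $n$, compact or not, with volume form $\dV=\Theta^n/n!$, and a holomorphic line bundle $L\to X$ with a smooth Hermitian metric $h_L$. We work under the hypotheses of Drewitz, Liu and Marinescu \cite{DLM1}: the metric $\Theta$ is complete and, for some $\varepsilon,C>0$,
\begin{equation}\label{eq:hyp}
\ii R^L\ge\varepsilon\Theta,\qquad \ii R^{\det}\ge-C\Theta,\qquad |\partial\Theta|\le C .
\end{equation}
Here $R^L$ and $R^{\det}$ are the curvatures of $L$ and $K_X^*$. Put $\omega=c_1(L,h_L)$ and $dd^c=\frac{\ii}{2\pi}\partial\overline\partial$. Let $P_p$ be the Bergman projection onto $H^0_{(2)}(X,L^p)$, and let $P_p(x,y)$ be its kernel.

By a \emph{symbol} we mean a nonzero real function $f\in\cL^\infty(X)$ with compact essential support $K$. The Toeplitz operator $T_{f,p}=P_pfP_p$ is self-adjoint and Hilbert--Schmidt. Given an orthonormal basis of eigensections $S_j^p$, with eigenvalues $\lambda_j^p$, and independent standard complex Gaussian variables $\eta_j$, set
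\begin{equation}
\mathbf S_{f,p}=\sum_j\eta_j\lambda^p_jS^p_j,\qquad Z_{f,p}=\frac1p[\Div(\mathbf S_{f,p})].
\end{equation}
This is the random $\cL^2$-holomorphic section of \cite{DLM1,DLM2}. Our subject is the behavior of the currents $Z_{f,p}$ on $X\setminus K$ as $p\to\infty$.

For standard Gaussian sections, the normalized zero currents converge to $\omega$. This is due to Shiffman and Zelditch \cite{SZ} for compact $X$; see \cite{DMS,DLM1} for the noncompact case. The same limit was found for $Z_{f,p}$ by Ancona and Le Floch \cite{AF} when $X$ is compact and $f$ vanishes transversally, and in \cite{DLM1,DLM2} in the interior of $K$. The distribution outside $K$ was posed as a problem in the introduction of \cite{DLM1}, and again as question (ii) in \cite[Section 1.1]{DLM2}. The latter paper shows that the expectations have convergent subsequences, and that the deviation from $\omega$ is small if $X\setminus K$ contains only small balls. The companion question on the exponentially small eigenvalues of $T_{f,p}$ was treated by Finski \cite{Fi}. For $f\ge0$ on a projective manifold, he showed that their logarithmic distribution depends on $f$ only through the set $\{f\ne0\}$.

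The zeros are determined by the \emph{potentials}
\begin{equation}
u_{f,p}(x)=\frac1p\log T^2_{f,p}(x,x),
\end{equation}
since $Z_{f,p}-\omega-dd^cu_{f,p}\to0$ almost surely (Proposition \ref{prop:red}). Outside $K$ every coefficient of the Toeplitz kernel expansion vanishes. One has to find the exponential size of an oscillatory integral, and this size is not determined by $\{f\ne0\}$.

We find three regimes. At a smooth point of $\partial K$, split $\omega=\omega_T+\omega_N$ along the complex tangent space of $\partial K$ and its $\omega$-orthogonal complement. In each regime the limit of $Z_{f,p}$ has the boundary value $\omega_T+\theta\,\omega_N$ from outside, with $\theta$ as follows.
\begin{center}
\begin{tabular}{llcl}
Metric & Symbol & $\theta$ & \\ \hline
almost every smooth metric & every $f\ge0$ & $1$ & Theorem \ref{thm:metric}\\
real-analytic & almost every symbol & $1/2$ & Theorem \ref{thm:symbol}\\
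real-analytic & of analytic type & $1/3$ & Theorem \ref{thm:analytic}
\end{tabular}
\end{center}
The Bargmann--Fock plane, with $K$ the unit disc, already shows the effect. For $R>1$, the standard Gaussian function has about $pR^2$ zeros in $\{|z|<R\}$. The section $\mathbf S_{f,p}$ has about $pR$ zeros there for almost every symbol, and about $pR^{2/3}$ for a radial symbol $f\ge0$.

The four subsections below state the results precisely.

\subsection{Almost every symbol: the diastasis law}
We measure genericity with a fixed random function $g=\sum_k\xi_kg_k$. The $g_k$ are bump functions at all dyadic scales, and the $\xi_k$ are independent and uniform on $[-1,1]$; see Subsection \ref{ss:g}. This function is smooth, and $0$ lies in the support of its law in $\mathscr C^\infty(X)$. The words ``almost every'' refer to $g$. Since the unperturbed data are arbitrary, this is prevalence in the sense of \cite{HSY}. The words ``almost surely'' refer to the Gaussian variables, which may be coupled in any way for different $p$.

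A symbol is \emph{admissible} if it is continuous and nowhere zero on an open set $\Omega$ with $\overline\Omega=K$. All continuous symbols are admissible. It is \emph{thick} if, in addition, $\Omega$ has positive upper Lebesgue density at each point of $K$, as is the case for Lipschitz domains. Put
\begin{equation}
\beta_p(x,y)=\frac1p\log|P_p(x,y)|^2 .
\end{equation}

We say that \emph{the geometry is analytic near $x_0$} if $h_L$ and $\dV$ are real-analytic there. Write $|e_L|^2=e^{-\phi}$ for a local holomorphic frame, and let $\psi$ be the polarization of $\phi$, that is, the holomorphic function with $\psi(z,\bar z)=\phi(z)$. Calabi's \emph{diastasis} \cite{Ca} is
\begin{equation}\label{eq:dia}
D(x,y)=\phi(x)+\phi(y)-2\re\psi(x,\bar y).
\end{equation}
It is intrinsically defined near $(x_0,x_0)$, and comparable to $\dist(x,y)^2$. Set
\begin{equation}\label{eq:DK}
D_K(x)=\min_{y\in K}D(x,y).
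\end{equation}
In local statements at $x_0\in K$, the point $y$ in \eqref{eq:DK} ranges over a small neighborhood of $x_0$, whose choice is irrelevant for $x$ close to $x_0$.

\begin{Theorem}\label{thm:symbol}
Let $f_0$ be an admissible symbol with support $K$. For almost every $g$, the symbol $f=f_0e^g$ has the following properties.
\begin{enumerate}
\item If $f_0$ is thick, then almost surely
\[
Z_{f,p}-\omega-dd^c\max_{y\in K}\beta_p(\cdot,y)\to0\quad\text{weakly on }X.
\]
\item Suppose that $\beta_p\to-D$ in $\Lloc(X\times X)$ for some continuous function $D:X\times X\to[0,\infty]$. Then $u_{f,p}\to-D_K$ in $\Lloc(X)$, and almost surely
\begin{equation}\label{eq:law}
Z_{f,p}\to\omega-dd^cD_K\quad\text{weakly on }X.
\end{equation}
\item If the geometry is analytic near $x_0\in K$, then the conclusions of \emph{(2)} hold on a neighborhood of $x_0$ independent of $g$, with $D$ the diastasis.
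\end{enumerate}
\end{Theorem}

Part (1) needs no analyticity, and its approximating currents depend on $K$ alone. Part (2) applies to $\C^n$, to $\mathbb{CP}^n$, to the ball and to their compact quotients (Example \ref{ex:forms}). For a general analytic metric we do not claim that a limit exists far from $K$.

\begin{Example}\label{ex:plane}
In the Bargmann--Fock plane, $D_K=\dist(\cdot,K)^2$. Let $\pi_K$ be the nearest point map, which is defined almost everywhere. The convex function $|z|^2-D_K$ has gradient $2\pi_K$, so the limit \eqref{eq:law} is the measure $\frac1{2\pi}\operatorname{div}\pi_K$. Its density is $1/\pi$ inside $K$. At distance $d$ from a point of curvature $\kappa$ of a smooth convex $K$, the density is $1/(2\pi(1+\kappa d))$. The outer normal cone at a convex corner is a \emph{forbidden region}, where the density vanishes. Along a curve of points having two nearest points $y_1,y_2\in K$, the zeros \emph{condense}, with linear density $|y_1-y_2|/2\pi$.
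\end{Example}

\subsection{Almost every metric: equidistribution everywhere}
In analytic geometry, equidistribution with respect to $\omega$ fails near every point of $\partial K$, for every $f\ge0$ (Corollary \ref{cor:bounds}). For smooth metrics, the typical behavior is the opposite: the limit does not see the support.

\begin{Theorem}\label{thm:metric}
Keep $\Theta$ fixed and replace $h_L$ by $h_Le^{-g}$. For almost every $g$, the following holds for all symbols $f\ge0$ simultaneously: almost surely,
\[
Z_{f,p}\to c_1(L,h_Le^{-g})\quad\text{weakly on the whole of }X.
\]
\end{Theorem}

The mechanism is the slow off-diagonal decay of Bergman kernels of non-analytic metrics, a phenomenon discovered by Christ \cite{Ch1,Ch2}.

\subsection{Analytic symbols: a third law}
A symbol is \emph{of analytic type} at $x_0$ if, near $x_0$,
\begin{equation}
f=a\cdot\chi(\rho).
\end{equation}
Here $a>0$ and $\rho$ are real-analytic, $\rho(x_0)=0$ and $d\rho(x_0)\ne0$. The function $\chi$ is bounded and measurable, positive on $(-\infty,0)$ and zero on $[0,\infty)$. Examples are the indicator function of a domain with analytic boundary, and the usual smooth bump function $e^{1/\rho}\mathbf 1_{\{\rho<0\}}$. Let $\tilde\rho$ be the polarization of $\rho$. Let $F(x,w)$ be the critical value of
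\[
(z,v)\mapsto\psi(x,v)+\psi(z,w)-\psi(z,v)
\]
on the complexified boundary $\{\tilde\rho(z,v)=0\}$, near $(x_0,\bar x_0)$.

\begin{Theorem}\label{thm:analytic}
Suppose that the geometry is analytic near $x_0$ and that $f$ is of analytic type at $x_0$. On a neighborhood of $x_0$ we have $u_{f,p}\to\uan$, pointwise and in $\Lloc$, and almost surely $Z_{f,p}\to\omega+dd^c\uan$. Here $\uan=0$ on $K$, while outside $K$
\begin{equation}\label{eq:uan}
\uan(x)=\max_{y\text{ near }x_0}\big\{2\re F(x,\bar y)-\phi(x)-\phi(y)\big\}.
\end{equation}
The function $\uan$ is $\mathscr C^{1,1}$, it is real-analytic up to the boundary outside $K$, and
\begin{equation}\label{eq:43}
\uan(x)=-\Big(\frac43+\cO(\dist(x,x_0))\Big)D_K(x).
\end{equation}
\end{Theorem}

The symbols obeying this law and those obeying \eqref{eq:law} are both dense. This has the following consequence.

\begin{Corollary}\label{cor:baire}
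Let $f_0$ be admissible and satisfy the hypotheses of Theorem \ref{thm:analytic}. For $\gamma$ in a residual subset of $\mathscr C^\infty(X,\R)$ and $f=f_0e^\gamma$, the sequence $Z_{f,p}$ almost surely has both $\omega-dd^cD_K$ and $\omega+dd^c\uan$ as limit points near $x_0$. In particular it diverges, and so does $\E[Z_{f,p}]$.
\end{Corollary}

\subsection{The zeros detect analyticity of the boundary}
For indicator functions on Riemann surfaces, the alternative between the last two regimes involves no genericity.

\begin{Theorem}\label{thm:iff}
Let $n=1$, and let the geometry be analytic near $x_0$. Suppose that, near $x_0$, $f=\mathbf 1_K$ and $K$ is one side of a $\mathscr C^2$ curve through $x_0$. Let $N$ be the normal arc $\{x\notin K:D_K(x)=D(x,x_0)\}$. For $x\in N$ close enough to $x_0$, the following are equivalent:
\begin{enumerate}
\item $\partial K$ is real-analytic near $x_0$;
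\item every $\Lloc$ limit point $u$ of $(u_{f,p})$ satisfies $u(x)<-D_K(x)$.
\end{enumerate}
If $\E[Z_{f,p}]$ converges near $x_0$, then $u_{f,p}$ converges there to some $u$. The ratio $u/D_K$ then tends along $N$ to $-4/3$ if \emph{(1)} holds, and to $-1$ otherwise.
\end{Theorem}

The proofs treat $T_{f,p}(x,y)$ as an FBI transform of $f$. In the analytic setting, upper bounds come from contour deformations in the manner of Sj\"ostrand \cite{Sj}, and from the analytic Bergman kernel estimates of \cite{RSV,De,DHS}. Matching lower bounds then follow from the maximum principle and positivity on the diagonal. For generic data, we show that one random coefficient of $g$ suffices to destroy all cancellation. The first step in the proof of Theorem \ref{thm:iff} adapts the proof of Kashiwara's watermelon theorem \cite[Section 9.6]{Ho}.

Section \ref{s:prelim} collects the tools. Theorems \ref{thm:symbol} and \ref{thm:metric} are proved in Section \ref{s:generic}, Theorem \ref{thm:analytic} and its corollary in Section \ref{s:analytic}, and Theorem \ref{thm:iff} in Section \ref{s:iff}.

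\section{Potentials and Bergman kernels}\label{s:prelim}

Throughout, $p$ is large, and $c,C>0$ denote constants independent of $p$ that may change from line to line. Lebesgue measure in a chart is written $\dA$.

\subsection{Reduction to potentials}
By \cite[Theorem 6.1.1]{MM07} and the spectral gap established in its proof, \eqref{eq:hyp} implies
\begin{gather}
cp^n\le P_p(x,x)\le Cp^n\quad\text{locally uniformly},\label{eq:diag}\\
\|s-P_ps\|\le C\|\overline\partial s\|\quad\text{for }s\in\mathscr C^\infty_0(X,L^p).\label{eq:gap}
\end{gather}
The mean value inequality on balls of radius $1/p$ gives, for local holomorphic sections,
\begin{equation}\label{eq:mean}
|s(x)|^2\le Cp^{2n}\int_{B(x,1/p)}|s|^2\,\dV .
\end{equation}
This constant depends only on a local $\mathscr C^1$ bound for the weight of $h_L$.

Let $P_{p,x}\in H^0_{(2)}(X,L^p)$ represent evaluation at $x$ in a unit frame, so that $|P_{p,x}(y)|=|P_p(x,y)|$. In unit frames,
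\[
T_{f,p}(x,y)=\langle fP_{p,y},P_{p,x}\rangle,\qquad
T^2_{f,p}(x,x)=\|P_p(fP_{p,x})\|^2=\int_X|T_{f,p}(x,y)|^2\,\dV(y).
\]
It follows that
\begin{equation}\label{eq:sandwich}
\frac{|T_{f,p}(x,y)|^2}{P_p(y,y)}\le T^2_{f,p}(x,x)\le\int_Xf(z)^2|P_p(x,z)|^2\,\dV(z).
\end{equation}

In local frames, $u_{f,p}+\phi$ is plurisubharmonic (psh), and $\beta_p+\phi(x)+\phi(y)$ is psh in $(x,\bar y)$. By \eqref{eq:diag}, both $u_{f,p}$ and $\beta_p$ are at most $o(1)$, locally uniformly, and $\beta_p(x,x)\to0$.

We use the standard compactness theorem \cite[Theorem 4.1.9]{Ho} for such sequences on a connected manifold. Either the sequence tends to $-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ and almost everywhere to a quasi-psh function. Limits are always taken in their quasi-psh version. If $v_p\to v$ in $\Lloc$, Hartogs' lemma gives
\begin{equation}\label{eq:hartogs}
\limsup v_p(x_p)\le v(x)\quad\text{whenever }x_p\to x.
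\end{equation}
By compactness, almost everywhere convergence to a finite limit implies convergence in $\Lloc$.

\begin{Lemma}\label{lem:max}
Let $v_p$ be psh on a connected open set $W$, with $v_p\le o(1)$ locally uniformly. If $v_p(y_0)\to0$ for one $y_0\in W$, then $v_p\to0$ in $\Lloc(W)$.
\end{Lemma}
\begin{proof}
The sequence is relatively compact. By \eqref{eq:hartogs}, each limit point is a nonpositive psh function vanishing at $y_0$. It is therefore identically zero.
\end{proof}

The next statement is the usual variance argument, as in \cite{SZ,DLM1}.

\begin{Proposition}\label{prop:red}
If $T_{f,p}\ne0$ for large $p$, then $\E[Z_{f,p}]=\omega+dd^cu_{f,p}$, and almost surely $Z_{f,p}-\omega-dd^cu_{f,p}\to0$ weakly on $X$.
\end{Proposition}
\begin{proof}
For $x$ outside a proper analytic set, $|\mathbf S_{f,p}(x)|^2/T^2_{f,p}(x,x)$ has the law of $|\eta_1|^2$. For $U\Subset X$, let $Y_p$ be the $\cL^1(U)$ norm of the logarithm of this ratio. Then $\E[Y_p^2]\le C\Vol(U)^2$, so $\sum_pp^{-2}Y_p^2<\infty$ almost surely. Both claims now follow from the Poincar\'e--Lelong formula.
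\end{proof}

It therefore suffices to prove our theorems for the potentials $u_{f,p}$.

\subsection{Analytic geometry}\label{ss:an}
Assume in this subsection that the geometry is analytic near $x_0$. We use Bochner coordinates \cite{Bo} centered at $x_0$, and a frame in which
\begin{equation}\label{eq:bochner}
\psi(z,w)=z\cdot w+R(z,w),\qquad |R(z,w)|\le C|z|^2|w|^2 .
\end{equation}
Write $\dV=m\,\dA$, and let $\tilde m$ be the polarization of $m$. In this frame the Bergman kernel is a holomorphic function $\cP_p(x,\bar y)$, with $|P_p(x,y)|^2=|\cP_p(x,\bar y)|^2e^{-p\phi(x)-p\phi(y)}$.

The following lemma is known for compact $X$ \cite{RSV,De}. We deduce it from a local result.

\begin{Lemma}\label{lem:berg}
There is a connected neighborhood $V_0$ of $x_0$ with the following properties.
\begin{enumerate}
\item For $x,y\in V_0$ we have $|\cP_p(x,\bar y)|\le Cp^ne^{p\re\psi(x,\bar y)}$. Equivalently, $|P_p(x,y)|\le Cp^ne^{-pD(x,y)/2}$.
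\item For each $r>0$ there is $c>0$ such that $\|P_{p,x}\|_{\cL^2(X\setminus B(x,r))}\le Ce^{-cp}$ for all $x\in V_0$.
\item For each $x\in V_0$ we have $\beta_p(x,\cdot)\to-D(x,\cdot)$ in $\Lloc(V_0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use \cite[Theorem 1.1]{DHS}. Let $\varphi$ be real-analytic and strictly psh near $0\in\C^N$, with polarization $\tilde\varphi$. That theorem provides small neighborhoods $W'\Subset W$ of $0$, on which the diastasis of $\varphi$ is comparable to the squared distance, and uniformly bounded holomorphic functions $a_p$, such that
\[
\Big\|u-p^N\int_We^{p\tilde\varphi(\cdot,\bar y)}a_p(\cdot,\bar y)u(y)e^{-p\varphi(y)}\dA(y)\Big\|_{\cL^2(W',e^{-p\varphi})}\le Ce^{-cp}\|u\|_{\cL^2(W,e^{-p\varphi})}
\]
for all holomorphic $u$ on $W$.

To account for the density $m$, take $N=n+1$ and $\varphi(z,\zeta)=\phi(z)+|\zeta|^2/m(z)$. Let $u(z,\zeta)$ be the coefficient of $s\in H^0_{(2)}(X,L^p)$, which does not depend on $\zeta$. By \eqref{eq:mean}, we can evaluate the approximate identity at $(x,0)$ for $x$ near $0$. Up to exponentially small errors, we may restrict the integral to $|\zeta|<r_0$ and insert a smooth cutoff $\vartheta(y)$ equal to $1$ near $0$. Since $a_p$ is antiholomorphic in $\zeta$, the integration in $\zeta$ yields
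\[
a_p(x,0,\bar y,0)\,\frac{\pi m(y)}{p}\big(1-e^{-pr_0^2/m(y)}\big).
\]
Thus, in a unit frame at $x$,
\[
s(x)=\langle s,\vartheta k_x\rangle+\cO(e^{-cp})\|s\|,
\]
where $k_x$ is a local holomorphic section with $|k_x(y)|\le Cp^ne^{-pD(x,y)/2}$.

This means that $\|P_{p,x}-P_p(\vartheta k_x)\|=\cO(e^{-cp})$. Since $\overline\partial(\vartheta k_x)$ is exponentially small, \eqref{eq:gap} gives $\|P_{p,x}-\vartheta k_x\|=\cO(e^{-cp})$. This proves (2). By \eqref{eq:mean}, it also proves (1), once $V_0$ is so small that $D<c$ on $V_0\times V_0$. Finally, $\beta_p(x,\cdot)+D(x,\cdot)$ is psh, is at most $o(1)$ by (1), and tends to $0$ at $x$. So (3) follows from Lemma \ref{lem:max}.
\end{proof}

\begin{Corollary}\label{cor:bounds}
Let $f$ be a symbol and let $x_0\in K$. Then $u_{f,p}\le-D_K+o(1)$ uniformly near $x_0$. If $f\ge0$ near $x_0$, then for $x$ near $x_0$,
\begin{equation}\label{eq:berezin}
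\frac1p\log T_{f,p}(x,x)\to-D_K(x),\qquad \liminf u_{f,p}(x)\ge-2D_K(x).
\end{equation}
If moreover $x_0\in\partial K$, then $\omega$ is not a limit point of $\E[Z_{f,p}]$ on any neighborhood of $x_0$.
\end{Corollary}
\begin{proof}
The upper bounds follow from \eqref{eq:sandwich} and Lemma \ref{lem:berg}(1),(2). For the lower bound, take $x$ so close to $x_0$ that the contribution of distant points to $T_{f,p}(x,x)=\int f|P_p(x,\cdot)|^2\dV$ is negligible. Given $\delta>0$, choose a set of positive measure in $V_0$ on which $f\ge c$ and $D(x,\cdot)\le D_K(x)+\delta$. Jensen's inequality on this set and Lemma \ref{lem:berg}(3) give the first limit in \eqref{eq:berezin}. The second follows from \eqref{eq:sandwich} with $y=x$.

Each limit point $u$ of $(u_{f,p})$ thus satisfies $u(x_0)=0$ and $u\le-D_K$. If $x_0\in\partial K$, the maximum principle shows that $u$ is not pluriharmonic near $x_0$.
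\end{proof}

\section{Absence of cancellation for generic data}\label{s:generic}

\subsection{The random perturbation}\label{ss:g}
Choose a locally finite family of relatively compact charts $U_i\simeq\{|z|<3\}$, over which $L$ is trivial, such that the balls $U_i'=\{|z|<1\}$ cover $X$. Fix a nonzero smooth function $b\ge0$ supported in the unit ball. For $k=(i,j,\nu)$ with $j\ge1$, $\nu\in2^{-j}\mathbb Z^{2n}$ and $|\nu|<1$, put
\[
g_k(z)=\epsilon_ie^{-j^2}b\big(2^j(z-\nu)\big)\quad\text{on }U_i .
\]
For fixed $i$ and $j$ these functions have bounded overlap. Hence $g=\sum\xi_kg_k$ converges in $\mathscr C^\infty(X)$, uniformly for $|\xi_k|\le1$. We take $\epsilon_i>0$ so small that always $|g|\le1$ and $\ii\partial\overline\partial g\ge-\frac\varepsilon2\Theta$. Then $h_Le^{-g}$ satisfies \eqref{eq:hyp}, with $\varepsilon/2$ in place of $\varepsilon$.

A \emph{test ball} is a coordinate ball $B=B(z_*,\delta)$, with rational center and radius, such that $3\overline B\subset U_i'$ for some $i$. For such a ball, let $I_p$ be the set of indices $(i,j_p,\nu)$ with $j_p=\lceil6\log_2p\rceil$ and $|\nu-z_*|\le\frac52\delta$. For $k\in I_p$, the function $g_k$ is supported in $3B$, and
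\begin{equation}\label{eq:Ip}
\#I_p\le Cp^{12n},\qquad \sup g_k=o(1/p),\qquad \int_Xg_k\,\dV\ge e^{-C(\log p)^2}.
\end{equation}

\subsection{One coefficient destroys the cancellation}
In the next lemma, pointwise norms and products are taken with respect to $h_L$ or to any of the metrics $h_Le^{-g}$. The threshold for $p$ is uniform over these metrics.

\begin{Lemma}\label{lem:detect}
Let $B$ be a test ball and $c_0>0$. The following holds for large $p$. Let $\kappa$ be a real continuous function with $|\kappa|\ge c_0$ on $3B$. Let $s_1,s_2$ be holomorphic sections of $L^p$ with $|s_1|,|s_2|\le e^p$ on $3B$ and
\[
M:=\max_{\overline B}|s_1||s_2|\ge e^{-p^2}.
\]
Then, for some $k\in I_p$,
\[
\Big|\int_X\kappa\,g_k\,\langle s_1,s_2\rangle\,\dV\Big|\ge e^{-\sqrt p}M .
\]
\end{Lemma}
\begin{proof}
Let $M(r)$ be the maximum of $|s_1||s_2|$ on $\overline B(z_*,r)$. We cannot have $M(r+p^{-3})>2M(r)$ for all $r\in[\delta,2\delta]$, since then $2^{\delta p^3-1}e^{-p^2}\le e^{2p}$. Hence there is $z_0\in2\overline B$ such that $|s_1||s_2|(z_0)\ge M$ and $|s_1||s_2|\le2|s_1||s_2|(z_0)$ on $B(z_0,p^{-3})$.

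Write $s_l=\ell_le_L^p$ with $|e_L(z_0)|=1$. On this ball $|e_L|^{2p}=1+\cO(p^{-2})$, so $|\ell_1\ell_2|\le3|\ell_1\ell_2(z_0)|$. By the Schwarz lemma, $\ell_1$ and $\ell_2$ have no zero in $B(z_0,p^{-3}/4)$. There $\log|\ell_l|\le p+1$, while $\log|\ell_l(z_0)|\ge-p^2-p$. The Borel--Carath\'eodory inequality gives
\[
|\log(\ell_l(z)/\ell_l(z_0))|\le Cp^5|z-z_0|\quad\text{for }|z-z_0|\le p^{-3}/8 .
\]
Choose $k\in I_p$ with $g_k$ supported within distance $Cp^{-6}$ of $z_0$. On this support, $\langle s_1,s_2\rangle=(1+\cO(1/p))\langle s_1,s_2\rangle(z_0)$, and $\kappa$ has constant sign. We conclude by \eqref{eq:Ip}.
\end{proof}

\begin{Lemma}\label{lem:logder}
Let $\Gamma$ be holomorphic near $\{|t|\le14\}$, with $|\Gamma|\le e^{p^2}$ on this disc. Then the set
\[
\big\{t\in[-1,1]:\ |\Gamma'(t)|\ge e^{-2p^2},\ |\Gamma(t)|\le e^{-\sqrt p}|\Gamma'(t)|\big\}
\]
has measure at most $Cp^2e^{-\sqrt p/2}$, with an absolute constant $C$.
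\end{Lemma}
\begin{proof}
If the set is nonempty, Cauchy's estimate gives a point $|t_0|\le2$ with $|\Gamma(t_0)|\ge e^{-2p^2}$. By Jensen's formula, $\Gamma$ has at most $Cp^2$ zeros $t_j$ in $|t-t_0|\le6$. Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti} gives
\[
\Big|\frac{\Gamma'(t)}{\Gamma(t)}-\sum_j\frac1{t-t_j}\Big|\le Cp^2\quad\text{for }|t-t_0|\le3 .
\]
Hence $\int_{-1}^1|\Gamma'/\Gamma|^{1/2}dt\le Cp^2$, and Markov's inequality applies.
\end{proof}

\begin{Proposition}\label{prop:nocancel}
Let $B$ be a test ball, and let $\Gamma_p(\xi)$ be measurable functions of $\xi=(\xi_k)$. Assume that, for large $p$ and each $k\in I_p$:
\begin{enumerate}
\item as a function of $\xi_k$, $\Gamma_p$ extends to a function as in Lemma \ref{lem:logder};
\item $\partial\Gamma_p/\partial\xi_k=\int\kappa\,g_k\langle s_1,s_2\rangle\dV$, where $\kappa,s_1,s_2$ may depend on $p$ and $\xi$ but not on $k$, and satisfy on $3B$ the bounds $|\kappa|\ge c_0$ and $|s_l|\le e^p$ of Lemma \ref{lem:detect}.
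\end{enumerate}
Put $M_p=\max_{\overline B}|s_1||s_2|$. Then, for almost every $\xi$ and all large $p$,
\[
M_p\ge e^{-p^2}\quad\Longrightarrow\quad|\Gamma_p|\ge e^{-2\sqrt p}M_p .
\]
\end{Proposition}
\begin{proof}
Suppose that the implication fails. By Lemma \ref{lem:detect}, for some $k\in I_p$ the variable $\xi_k$ lies in the exceptional set of Lemma \ref{lem:logder}, the other variables being frozen. By Fubini's theorem this event has probability at most $Cp^{12n+2}e^{-\sqrt p/2}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Random symbols: proof of Theorem \ref{thm:symbol}}
Fix $x\in X$ and a test ball with $3\overline B\subset\Omega$. Let $y_p\in\overline B$ maximize $|P_p(x,\cdot)|$, and put
\[
\Gamma_p(\xi)=T_{f,p}(x,y_p)=\langle f_0e^gP_{p,y_p},P_{p,x}\rangle .
\]
Proposition \ref{prop:nocancel} applies with $\kappa=f_0e^g$, $s_1=P_{p,y_p}$ and $s_2=P_{p,x}$. Here $M_p\ge|P_p(x,y_p)|\,P_p(y_p,y_p)$ and $P_p(y_p,y_p)\ge1$. By \eqref{eq:sandwich}, for almost every $g$ and all large $p$,
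\begin{equation}\label{eq:key}
\max_{\overline B}\beta_p(x,\cdot)\ge-2p\quad\Longrightarrow\quad u_{f,p}(x)\ge\max_{\overline B}\beta_p(x,\cdot)-4p^{-1/2}.
\end{equation}
By Fubini's theorem, almost every $g$ has the following property: for almost every $x$ and every such $B$, \eqref{eq:key} holds for all large $p$. Fix such a $g$.

Put $v_p=\max_{y\in K}\beta_p(\cdot,y)$, which is an $\omega$-psh function. By \eqref{eq:sandwich}, $u_{f,p}\le v_p+C/p$. Since $\beta_p(x,x)\to0$, every subsequence has a further subsequence along which $\beta_p\to\beta$ in $\Lloc(X\times X)$ and almost everywhere. Along it, \eqref{eq:key} and \eqref{eq:hartogs} give, for almost every $x$,
\begin{equation}\label{eq:chain}
-\infty<\esssup_\Omega\beta(x,\cdot)\le\liminf u_{f,p}(x)\le\limsup v_p(x)\le\max_K\beta(x,\cdot).
\end{equation}

In case (2) we have $\beta=-D$ everywhere, because a quasi-psh function is the limit of its averages. By continuity, the essential supremum and the maximum in \eqref{eq:chain} both equal $-D_K(x)$. This proves (2).

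They also agree in case (1). Indeed, let $v=\beta(x,\cdot)$ and $A=\esssup_\Omega v$, and suppose that $v(y)>A$ for some $y\in K$. Let $\theta_r$ be the proportion of the coordinate ball $B(y,r)$ occupied by $\Omega$. The submean inequality and upper semicontinuity give
\[
v(y)\le\theta_rA+(1-\theta_r)v(y)+o(1)\quad\text{as }r\to0 .
\]
This contradicts $\limsup\theta_r>0$. So $u_{f,p}$ and $v_p$ have the same $\Lloc$ limit along our subsequence. Hence $u_{f,p}-v_p\to0$ in $\Lloc(X)$, which proves (1).

In case (3), \eqref{eq:key} and Lemma \ref{lem:berg}(3) give
\[
\liminf u_{f,p}(x)\ge-\inf_{\Omega\cap V_0}D(x,\cdot)=-D_K(x)
\]
for almost every $x$ near $x_0$. Corollary \ref{cor:bounds} gives the opposite bound. \qed

\begin{Example}[Complex space forms]\label{ex:forms}
Consider $\C^n$, $\mathbb{CP}^n$ and the unit ball, with the weights $|z|^2$, $\log(1+|z|^2)$ and $-c\log(1-|z|^2)$, and with the invariant volume forms. The classical formulas for their Bergman kernels read $|P_p(x,y)|^2=c_p^2e^{-pD(x,y)}$, with $c_p\asymp p^n$ and $D(x,y)$ equal respectively to
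\[
|x-y|^2,\qquad\log\frac{(1+|x|^2)(1+|y|^2)}{|1+x\cdot\bar y|^2},\qquad c\log\frac{|1-x\cdot\bar y|^2}{(1-|x|^2)(1-|y|^2)} .
\]
On a smooth compact quotient of the first or third model, the Bergman kernel is, for large $p$, the sum of the translates of the model kernel \cite[Theorem 2]{MM15}. For almost every $(x,y)$, a single deck transformation $\gamma$ minimizes $D(x,\gamma y)$, and its term dominates the sum exponentially. Hence $\beta_p\to-\min_\gamma D(x,\gamma y)$. The law \eqref{eq:law} therefore holds globally on flat abelian varieties and on compact ball quotients as well. This includes all compact hyperbolic Riemann surfaces.
\end{Example}

\subsection{Random metrics: proof of Theorem \ref{thm:metric}}
In this subsection $P_p$ and $\beta_p$ refer to $h_Le^{-g}$. The vector space $H^0_{(2)}(X,L^p)$ does not depend on $g$, because $g$ is bounded.

Fix $x,y\in X$ and a test ball $B$. Let $k_x$ represent evaluation at $x$ in a frame that has unit length for the \emph{unperturbed} metric. Thus $k_x=e^{pg(x)/2}P_{p,x}$, and $|k_x|\le e^p$ on $3B$ by \eqref{eq:mean}. Put $\Gamma_p(\xi)=\langle k_y,k_x\rangle$.

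For $k\in I_p$, freeze all variables except $t=\xi_k$, and mark the objects at $t=0$ with the index $0$. Let $A_t$ be the Toeplitz operator with symbol $e^{-ptg_k}$ for the metric at $t=0$. For real $t$ we have $\langle\cdot,\cdot\rangle=\langle A_t\cdot,\cdot\rangle_0$, so that
\[
k_x=A_t^{-1}k_x^0,\qquad \Gamma_p=\langle A_t^{-1}k_y^0,k_x^0\rangle_0,\qquad
\frac{\partial\Gamma_p}{\partial t}=p\int_Xg_k\langle k_y,k_x\rangle\,\dV .
\]
By \eqref{eq:Ip}, $\|A_t-1\|\le1/2$ for complex $|t|\le15$. Proposition \ref{prop:nocancel} thus applies, with $\kappa=p$. The factor $e^{p(g(x)+g(y))/2}$ appears on both sides of its conclusion. By Fubini's theorem, for almost every $g$, almost every $(x,y)$, every $B$ and all large $p$,
\[
|P_p(x,y)|\ge e^{-2\sqrt p}\max_{z\in\overline B}|P_p(x,z)||P_p(z,y)|,
\]
provided that this maximum is at least $e^{-p^2+p}$.

Fix such a $g$. Let $\beta$ be a limit point of $(\beta_p)$, and put $\Delta=-\beta\ge0$. Passing to an almost everywhere convergent subsequence, we obtain the triangle inequality
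\begin{equation}\label{eq:triangle}
\Delta(x,y)\le\Delta(x,z)+\Delta(z,y)\quad\text{for almost every }(x,y,z).
\end{equation}
On the other hand, $\beta(z,z)=0$ by \eqref{eq:hartogs}, and $\beta(z,\cdot)$ is psh with respect to a fixed smooth form. By the submean inequality, the average of $\Delta(z,\cdot)$ over $B(z,3r)$ is at most $Cr^2$, locally uniformly in $z$.

Join two points $x,y$ by a path, and choose on it points $x=c_0,\dots,c_N=y$ with consecutive distances at most $r$, where $N\le C/r$. By \eqref{eq:triangle}, $\Delta(z_0,z_N)\le\sum_l\Delta(z_l,z_{l+1})$ for almost every $(z_0,\dots,z_N)$. Average this over $z_l\in B(c_l,r)$. We find that the average of $\Delta$ over $B(x,r)\times B(y,r)$ is at most $CNr^2\le Cr$. Since $\Delta$ is lower semicontinuous, $\Delta(x,y)=0$. Hence $\beta_p\to0$ in $\Lloc(X\times X)$.

Now let $f\ge0$ be any symbol, and let $\mu$ be the probability measure proportional to $f\,\dV$. By \eqref{eq:sandwich} and Jensen's inequality,
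\[
o(1)\ge u_{f,p}(x)\ge\frac2p\log T_{f,p}(x,x)-o(1)\ge2\int_X\beta_p(x,z)\,d\mu(z)-o(1),
\]
locally uniformly in $x$. Thus $u_{f,p}\to0$ in $\Lloc(X)$. \qed

\section{Symbols of analytic type}\label{s:analytic}

\subsection{Cancellation along the boundary: proof of Theorem \ref{thm:analytic}}
We use the coordinates \eqref{eq:bochner}, and write $z=(z_1,z')$. After a unitary transformation and a rescaling of $\rho$, we have $\rho=\re z_1+\cO(|z|^2)$. For $x\in K$ near $0$, Corollary \ref{cor:bounds} gives $u_{f,p}(x)\to0$. It remains to find the pointwise limit where $\rho(x)>0$.

\emph{Step 1: the phase.}
Take $t=\rho$ and $\sigma=(\im z_1,z')\in\R^{2n-1}$ as real-analytic coordinates. The functions $z$ and $\bar z$ extend holomorphically to complex $(t,\sigma)$. Call these extensions $z$ and $v$, and put
\begin{equation}\label{eq:Phi}
\Phi(x,w;t,\sigma)=\psi(x,v)+\psi(z,w)-\psi(z,v).
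\end{equation}
The Hessian of $\Phi$ in $(t,\sigma)$ at the origin is $-2\,\mathrm{Id}$. So $\Phi$ has a unique critical point $\sigma_c(x,w,t)$ in $\sigma$ near $0$. Denote the critical value by $F(x,w,t)$; thus $F(x,w,0)=F(x,w)$.

The critical point of $\Phi$ in all the variables $(t,\sigma)$ is $(z,v)=(x,w)$. There $t=\tilde\rho(x,w)$ and $\Phi=\psi(x,w)$. Therefore
\[
F(x,w,t)=\psi(x,w)-\big(t-\tilde\rho(x,w)\big)^2q(x,w,t),
\]
with $q$ holomorphic and $q(0)=1$. Set
\begin{equation}\label{eq:G}
G(x,y,t)=2\re F(x,\bar y,t)-\phi(x)-\phi(y)=-D(x,y)-2\re\big[(t-\tilde\rho(x,\bar y))^2q\big].
\end{equation}
Up to terms of third order, $G$ equals
\begin{equation}\label{eq:Gquad}
-(\re(x_1-y_1))^2-\tfrac12(\im(x_1-y_1))^2-|x'-y'|^2-2\big(t-\tfrac12\re(x_1+y_1)\big)^2 .
\end{equation}
Hence $G$ is strictly concave in $(y,t)$ near the origin. By \eqref{eq:G}, its maximum in these variables is $0$, attained at $(x,\rho(x))$.

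\emph{Step 2: the upper bound.}
Choose successively a small $r>0$, a much smaller $r'>0$, a much smaller open cube $V$ centered at $0$, and a still smaller neighborhood $U$ of $0$. Let $\cT_p(x,\bar y)$ be the kernel of $T_{f,p}$ in the holomorphic frame. By Lemma \ref{lem:berg}(2), for $x,y\in V$,
\[
\cT_p(x,\bar y)=\int_{-r'}^0\chi(t)\int_{|\sigma|<r}\cP_p(x,v)\cP_p(z,\bar y)e^{-p\psi(z,v)}\,\hat a(t,\sigma)\,d\sigma\,dt+\cO(e^{-cp}),
\]
where $\hat a\,d\sigma\,dt=a\,\dV$. The inner integrand is holomorphic in $\sigma$. By Lemma \ref{lem:berg}(1), it is bounded by $Cp^{2n}e^{p\re\Phi}$, also for complex $\sigma$.

By Stokes' theorem, we may translate the ball $\{|\sigma|<r\}$ by $\ii\im\sigma_c$. On the lateral boundary, $\re\Phi\le-r^2/2$. On the translated ball, $\re\Phi$ is concave with a critical point at $\sigma_c$, so $\re\Phi\le\re F(x,\bar y,t)$. If $V$ is small enough to absorb the exponentially small errors, we obtain
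\begin{equation}\label{eq:upper}
|T_{f,p}(x,y)|^2\le Cp^{4n}\max_{-r'\le t\le0}e^{pG(x,y,t)}\qquad(x,y\in V).
\end{equation}

Let $x\in U$ with $\rho(x)>0$. The function $G(x,\cdot,0)$ has a nondegenerate maximum at a point $y_*(x)\in V$, with value $\uan(x)$. The strictly concave function $t\mapsto\max_{\overline V}G(x,\cdot,t)$ is largest at $t=\rho(x)>0$. Consequently
\begin{equation}\label{eq:ystar}
\max_{y\in\overline V,\ -r'\le t\le0}G(x,y,t)=\uan(x),\qquad \partial_tG(x,y_*(x),0)>0 .
\end{equation}

To treat $y\notin V$, take a neighborhood $V'\Subset V$ of $0$ with $U\Subset V'$. By Lemma \ref{lem:berg}(2),
\[
T_{f,p}P_{p,x}=\int_{V'}f(z)P_{p,x}(z)P_{p,z}\,\dV(z)+\cO(e^{-cp})\quad\text{in }\cL^2(X).
\]
By the same lemma, the right side has norm $\cO(e^{-cp})$ on $X\setminus V$. Shrink $U$ so that $\uan>-c$ on it. Integrating \eqref{eq:upper} in $y$ then gives $\limsup u_{f,p}(x)\le\uan(x)$.

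\emph{Step 3: the lower bound.}
For the same $x$, let
\[
W=\{y\in V:\partial_tG(x,y,0)>0\}.
\]
By \eqref{eq:Gquad}, the linear part of $\partial_tG(x,y,0)$ is $2\re(x_1+y_1)$. So this function increases with $\re y_1$, and it is positive near the face of $V$ where $\re y_1$ is largest. Hence $W$ is connected. It contains $y_*(x)$ by \eqref{eq:ystar}. It also contains $x$, because $G(x,x,\cdot)$ is strictly concave and largest at $\rho(x)>0$.

For $y\in W$, concavity shows that the maximum in \eqref{eq:upper} is attained at $t=0$. The psh functions
\[
v_p(y)=\frac1p\log|\cT_p(x,\bar y)|^2-2\re F(x,\bar y)=\frac1p\log|T_{f,p}(x,y)|^2-G(x,y,0)
\]
are therefore at most $o(1)$ on $W$.

For $w=\bar x$ and real $(t,\sigma)$, the phase $\Phi=\phi(x)-D(x,z)$ is real. It follows that $G(x,x,t)=-2\min_{\rho=t}D(x,\cdot)$, and hence $G(x,x,0)=-2D_K(x)$. By \eqref{eq:berezin}, $v_p(x)\to0$. Lemma \ref{lem:max} now gives $v_p\to0$ in $\Lloc(W)$. Apply Jensen's inequality to $\int|T_{f,p}(x,y)|^2\dV(y)$ over a small ball around $y_*(x)$, and let its radius tend to $0$. This yields $\liminf u_{f,p}(x)\ge\uan(x)$.

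\emph{Step 4: the boundary behavior.}
We have proved pointwise convergence, and hence convergence in $\Lloc$. The function $G(x,y_*(x),0)$ is real-analytic and nonpositive on a full neighborhood of $0$, and it vanishes on $\{\rho=0\}$. So it is an analytic multiple of $\rho^2$. Maximizing \eqref{eq:Gquad} at $t=0$ gives $\re y_1=\frac13\re x_1$ and the value $-\frac43(\re x_1)^2$. Likewise $D_K=-\frac12G(x,x,0)$ is, outside $K$, an analytic multiple of $\rho^2$, with quadratic part $(\re x_1)^2$. This proves \eqref{eq:43} and the regularity statements. \qed

\begin{Remark}\label{rem:theta}
We have $dd^c(\re z_1)^2=\frac12dd^c|z_1|^2=\frac12\omega_N$ at $x_0$. So the potentials $-D_K$ and $\uan$ give $\theta=1-\frac12$ and $\theta=1-\frac23$, as announced in the introduction. The proof also shows that $U$ depends on $a$ only through a complex neighborhood to which $a$ extends holomorphically, since the size of $a$ affects only the constants $C$.
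\end{Remark}

\begin{Example}
In the Bargmann--Fock plane, let $f\ge0$ be radial, with support the closed unit disc. The monomials $z^k$ are eigenfunctions of $T_{f,p}$, with eigenvalues
\[
\lambda_k=\frac{p^{k+1}}{k!}\int_0^1f(\sqrt s)s^ke^{-ps}\,ds .
\]
By Laplace's method, if $k/p\to\tau$, then $\frac1p\log\lambda_k$ tends to $0$ for $\tau\le1$, and to $\tau-1-\tau\log\tau$ for $\tau\ge1$. For $|z|>1$, the dominant terms of $\sum_k\lambda_k^2p^{k+1}|z|^{2k}/k!$ have $\tau=|z|^{2/3}$. Thus
\[
u_{f,p}(z)\to3|z|^{2/3}-2-|z|^2=-\tfrac43(|z|-1)^2+\cO\big((|z|-1)^3\big).
\]
The limit density outside the disc is $|z|^{-4/3}/3\pi$. For almost every perturbation $fe^g$ of an admissible $f$, it is $|z|^{-1}/2\pi$, by Example \ref{ex:plane}.
\end{Example}

\subsection{Divergence: proof of Corollary \ref{cor:baire}}
Fix a small coordinate ball around $x_0$. The functions $\gamma$ that agree on this ball with a polynomial in $z,\bar z$ are dense in $\mathscr C^\infty(X,\R)$. For these, $f=f_0e^\gamma$ is of analytic type. By Remark \ref{rem:theta}, $u_{f,p}\to\uan$ in $\cL^1(U)$ for a neighborhood $U$ independent of $\gamma$.

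Next apply Theorem \ref{thm:symbol}(3) to $f_0e^{\gamma_0}$, for arbitrary $\gamma_0$, and recall that $0$ lies in the support of the law of $g$. After shrinking $U$, we see that the functions $\gamma$ with $u_{f,p}\to-D_K$ in $\cL^1(U)$ are dense too.

For fixed $p$, the function $T^2_{f,p}(x,x)$ depends continuously on $\gamma$, locally uniformly in $x$. By compactness, $u_{f,p}\in\cL^1(U)$ depends continuously on $\gamma$ on the open set where $T_{f,p}\ne0$. For $u\in\{\uan,-D_K\}$ and $N\ge1$, the set
\[
\big\{\gamma:\ \|u_{f,p}-u\|_{\cL^1(U)}<1/N\text{ for some }p\ge N\big\}
\]
is therefore open and dense. On the intersection of these sets, both potentials are limit points. Their currents differ by Remark \ref{rem:theta}, and Proposition \ref{prop:red} completes the proof. \qed

\section{Analyticity of the boundary: proof of Theorem \ref{thm:iff}}\label{s:iff}

The implication (1)$\Rightarrow$(2) is contained in Theorem \ref{thm:analytic}. If $\E[Z_{f,p}]$ converges near $x_0$, any two limit points of $(u_{f,p})$ differ there by a harmonic function. By Corollary \ref{cor:bounds} this function vanishes in the interior of $K$, so it is zero. The last assertion thus follows from the equivalence, the bound $u\le-D_K$, and \eqref{eq:43}. It remains to prove (2)$\Rightarrow$(1).

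Use the coordinates \eqref{eq:bochner}, and write now $z=t+\ii\sigma$. After a rotation, $K=\{t\le\gamma(\sigma)\}$ near $0$, with $|\gamma(\sigma)|\le C\sigma^2$. Fix a small $r>0$. By \eqref{eq:bochner}, the phase $\Phi(x,w;z)=\psi(x,\bar z)+\psi(z,w)-\phi(z)$ satisfies
\begin{equation}\label{eq:rePhi}
\re\Phi(x,w;z)\le\re(x\bar z+zw)-\tfrac34|z|^2\qquad(|x|,|w|,|z|\le4r).
\end{equation}
Moreover, $D(x,z)=\phi(x)-\Phi(x,\bar x;z)=\phi(x)-2\re(x\bar z)+\cO(|z|^2)$. Together these show that, near $0$, the arc $N$ consists of the real points $x=d>0$, and that $D_K(d)=\phi(d)$.

Assume (2) at such a point, with $d$ small compared with $r$. By compactness and \eqref{eq:hartogs}, there is $c>0$ such that
\begin{equation}\label{eq:deficit}
u_{f,p}\le-\phi(d)-c\quad\text{near }x=d,\text{ for large }p.
\end{equation}

Let $f_1=f\mathbf 1_{\{|z|<r/2\}}$, and let $\cT_p(x,w)$ be the holomorphic kernel of $T_{f_1,p}$. For $|x|,|w|\le2d$, it differs from that of $T_{f,p}$ by $\cO(e^{-cp})$, by Lemma \ref{lem:berg}(2). By Lemma \ref{lem:berg}(1) and \eqref{eq:rePhi},
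\begin{equation}\label{eq:trivial}
|\cT_p(x,w)|\le Cp^2\max_{z\in K,\ |z|\le r/2}e^{p\re\Phi(x,w;z)}\le Cp^2e^{p|x+\bar w|^2/3}\qquad(|x|,|w|\le4r).
\end{equation}

\subsection{Propagation to the boundary}
Let $\Psi$ be the upper semicontinuous regularization of $\limsup\frac1p\log|\cT_p|$. It is psh. By \eqref{eq:deficit} and \eqref{eq:sandwich}, $\Psi(d,0)<0$. We restrict $\Psi$ to the complex line
\[
x=\frac{\zeta+d}2,\qquad w=\frac{\zeta-d}2,
\]
on which $\re(x\bar z+zw)=t\re\zeta$.

Suppose first that $\re\zeta\ge0$ and $|\zeta|<2d$. On $K$ we have $t\le C\sigma^2$, so $\re\Phi\le0$ there by \eqref{eq:rePhi}. Hence $\Psi\le0$ by \eqref{eq:trivial}.

Suppose next that $\re\zeta\le0$ and $|\zeta|<d/2$. The Toeplitz operator of the constant function $1$ is $P_p$. So, up to $\cO(e^{-cp})$, the kernel $\cT_p$ equals $\cP_p$ minus the Toeplitz kernel of the indicator function of $\{|z|<r/2\}\setminus K$. On that set $t\ge-C\sigma^2$, so again $\re\Phi\le0$. Furthermore,
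\[
\re\psi(x,w)=\tfrac14\re(\zeta^2-d^2)+\cO(d^4)<0 .
\]
By Lemma \ref{lem:berg}(1), $\Psi\le0$ in this case too.

Thus $\Psi$ is subharmonic and nonpositive on the connected open set
\[
\{|\zeta|<d/2\}\cup\{|\zeta|<2d,\ \re\zeta>0\},
\]
and it is negative at $\zeta=d$. By the maximum principle it is negative at $\zeta=0$. Hartogs' lemma gives
\begin{equation}\label{eq:small}
|\cT_p(x,w)|\le e^{-cp}\quad\text{near }(x,w)=(d/2,-d/2).
\end{equation}

\subsection{Passage to a Gaussian transform}
We claim that
\begin{equation}\label{eq:J}
J_p(a,b):=\int f_1(z)e^{p(a\bar z+bz-|z|^2)}\dA(z)=\cO(e^{-cp})\quad\text{near }(a,b)=(d/2,-d/2).
\end{equation}
Put
\[
\mathcal A(y,v)=\frac{e^{p(R(y,v)+av+by)}}{\tilde m(y,v)},
\]
so that $J_p=\int f_1\,\mathcal A(z,\bar z)e^{-p\phi}\dV$. Let $\vartheta$ be a cutoff equal to $1$ on $\{|z|\le r\}$ and supported in $\{|z|\le2r\}$. Let $A$ be the operator whose kernel, in the holomorphic frame, is $\vartheta(y)\mathcal A(y,\bar x)\vartheta(x)$.

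For $|a|,|b|\le d$, the pointwise norm of $\mathcal A(y,\bar x)$ is at most $Ce^{p(Cd^2-(|x|^2+|y|^2)/3)}$. It is therefore exponentially small where $d\vartheta\ne0$. Applying \eqref{eq:gap} in each variable, we see that $A-P_pAP_p$ has Hilbert--Schmidt norm $\cO(e^{-cp})$. By \eqref{eq:mean}, its kernel is also exponentially small at the points $(z,z)$ with $|z|\le r/2$. Hence
\[
J_p=\int_{|x|,|y|\le r}\mathcal A(y,\bar x)\,\cT_p(x,\bar y)\,e^{-p\phi(x)-p\phi(y)}\,\dV(x)\dV(y)+\cO(e^{-cp}).
\]
With respect to Lebesgue measure, the integrand is the restriction of the holomorphic function
\[
\mathcal A(y,v)\,\cT_p(\hat x,w)\,e^{-p\psi(\hat x,v)-p\psi(y,w)}\,\tilde m(\hat x,v)\,\tilde m(y,w)
\]
to the contour $(\hat x,v,y,w)=(x,\bar x,y,\bar y)$. We deform this contour through
\[
(\hat x,v,y,w)=(x+\tau d/2,\ \bar x,\ y,\ \bar y-\tau d/2),\qquad0\le\tau\le1 .
\]
Throughout the deformation, $\hat x+\bar w=x+y$. By \eqref{eq:trivial} and \eqref{eq:bochner}, the modulus of the integrand is therefore at most
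\[
Cp^2\exp p\Big(-\tfrac14(|x|^2+|y|^2)+|a-\tau d/2|\,|x|+|b+\tau d/2|\,|y|\Big).
\]
Since $d$ is small compared with $r$, the lateral terms in Stokes' formula are exponentially small. At $\tau=1$, the integrand is exponentially small near $x=y=0$ by \eqref{eq:small}. Elsewhere it is exponentially small by the last bound, if $(a,b)$ is close enough to $(d/2,-d/2)$. This proves \eqref{eq:J}.

\subsection{End of the proof}
Put $a+b=2\alpha$ and $\ii(b-a)=2Z$. Completing the squares in \eqref{eq:J}, we get
\[
\int f_1\,e^{-p(t-\alpha)^2-p(\sigma-Z)^2}\,dt\,d\sigma=\cO\big(e^{p((\im Z)^2-c)}\big)
\]
for real $|\alpha|\le\delta$ and for $Z$ near $-\ii d/2$, where $0<\delta<r/8$ is small. Multiply by $\sqrt{p/\pi}$ and integrate over $\alpha\in[-\delta,\delta]$. This replaces the Gaussian in $t$ by an even function $\vartheta_p(t)\ge0$ of total mass $2\delta$, which is exponentially close to $1$ on $[-\delta/2,\delta/2]$.

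Choose $0<\delta'<r/8$ such that $|\gamma|<\delta/2$ on $[-\delta',\delta']$. On this interval,
\[
\int f_1(t,\sigma)\vartheta_p(t)\,dt=\delta+\gamma(\sigma)+\cO(e^{-cp}).
\]
The region $|\sigma|>\delta'$ is negligible when $|\re Z|<\delta'/2$. Consequently
\begin{equation}\label{eq:fbi}
\mathcal F_\lambda(Z):=\int_{-\delta'}^{\delta'}(\delta+\gamma(\sigma))e^{-\lambda(\sigma-Z)^2}d\sigma=\cO\big(e^{\lambda((\im Z)^2-c)}\big)
\end{equation}
for integer $\lambda$ and $Z$ near $-\ii d/2$. Since $\gamma$ is real, the same holds near $\ii d/2$.

For large real $\lambda$, put $p=\lceil\lambda\rceil+1$ and $\mu=\lambda p/(p-\lambda)\asymp p^2$. Then
\[
\mathcal F_\lambda(Z)=\sqrt{\frac{p+\mu}\pi}\int_\R e^{-\mu\tau^2}\mathcal F_p(Z-\tau)\,d\tau .
\]
The values of $\tau$ outside a fixed neighborhood of $0$ contribute $\cO(e^{-cp^2})$. So \eqref{eq:fbi} holds for all large real $\lambda$.

The FBI characterization of the analytic wave front set (\cite[Section 9.6]{Ho}, \cite{Sj}) says that the estimate \eqref{eq:fbi}, near the two points $\pm\ii d/2$, excludes both covector directions at $\sigma=0$ from the analytic wave front set of $\delta+\gamma$. Hence $\gamma$ is real-analytic near $0$. \qed

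\end{document}
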